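\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\berr}{\overline{\mathrm{err}}}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\op}{op}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Sharp contiguity bounds]{Sharp contiguity bounds for Gaussian data and the exact accuracy of power formulae for covariance tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Jiang and Shen proved a non-asymptotic version of Le Cam's third lemma for Gaussian data. Its error is of order $\berr^{2/3}$, where $\berr$ is a contiguity parameter. We find the optimal dependence on $\berr$. Under their hypotheses it is $\berr^{2/3}\log^{-1/3}(1/\berr)$. It is linear if the statistic has two derivatives under the null. It is quadratic, after an explicit variance correction, if the statistic has two derivatives under the alternative.

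For four classical covariance tests, the same authors gave power formulae with error $O(p^{-1/3})$ under restrictions on the ratio of the dimension $p$ to the sample size $n$. We remove these restrictions and determine, at every significance level, the exact order of the largest error over all covariance matrices. It is $n^{-1}+p^{-1}$ for John's test and $n^{-1/2}+p^{-1}$ for the Ledoit--Nagao--Wolf test. For both likelihood ratio tests it is $p^{-1}$ when $p/n$ stays below one, and it rises to $\log^{-3/2}p$ at $p=n-1$. The lower bounds come from second-order expansions of the power.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Contiguity without likelihood ratios: a review}

Le Cam's third lemma \cite{LC60} converts a null limit theorem into a limit theorem under alternatives. It requires a limit law for the log likelihood ratio, which is seldom available in high dimensions. For spiked covariance matrices, for instance, the limit found in \cite{OMH13} exists only below a phase transition. Han, Jiang and Shen \cite{HJS23} showed that for Gaussian data the likelihood ratio can be avoided altogether.

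Let $T:\R^{n\times p}\to\R$ be a statistic, and let $Z\in\R^{n\times p}$ have i.i.d.\ standard normal entries. Couple a null $(\mu_0,\Sigma_0)$ and an alternative $(\mu_1,\Sigma_1)$ by setting
\[
T_i\equiv T\big(Z\Sigma_i^{1/2}+\mathbf 1_n\mu_i^\top\big),\qquad m_i\equiv\E T_i,\qquad \sigma_i^2\equiv\var T_i,\qquad i=0,1.
\]
With gradients taken in $Z$, put
\[
\tau\equiv\frac{m_1-m_0}{\sigma_0},\qquad
\eps^2\equiv\frac{\E\|\nabla(T_1-T_0)\|^2}{\sigma_0^2},\qquad
\berr\equiv\frac{\eps}{1\vee|\tau|}.
\]
Let $\err$ be the Kolmogorov distance between $(T_0-m_0)/\sigma_0$ and $\mathcal N(0,1)$, and let $\bPhi\equiv1-\Phi$. The error of Le Cam's mean shift approximation is
\[
\mathcal R(t)\equiv\Prob\Big(\frac{T_1-m_0}{\sigma_0}>t\Big)-\bPhi(t-\tau).
\]
The main theorem of \cite{HJS23}, Theorem 2.1 there, states that
\begin{equation}\label{eq:HJS}
|\mathcal R(t)|\le\err+C\big((1+|t|)\,\berr\big)^{2/3}.
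\end{equation}
For $|\tau|\le K$, their Corollary 2.2 gives $\sup_t|\mathcal R(t)|\le\err+C_K\berr^{4/9}$, and they leave the optimality of $4/9$ open. We know of no later improvement of either bound.

\subsection{Three sharp contiguity bounds}

We show that the best dependence on $\berr$ is decided by the smoothness of $T$.
\begin{itemize}
\item With no new hypothesis, both $\berr^{2/3}$ and $\berr^{4/9}$ can be replaced by $\berr^{2/3}\log^{-1/3}(1/\berr)$ (Theorem \ref{thm:first}). This is optimal, including the logarithm (Proposition \ref{prop:sharp}).
\item If the null limit theorem comes from the second-order Poincar\'e inequality, as it does in all examples of \cite{HJS23}, the dependence is linear (Theorem \ref{thm:second}(a)).
\item If $T_1$ has two derivatives, the linear term is an explicit variance correction, and the remainder is quadratic in $\berr$ (Theorem \ref{thm:second}(b)).
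\end{itemize}

\subsection{Applications to covariance testing}

Write $N\equiv n-1$. In \cite{HJS23}, \eqref{eq:HJS} is applied to the likelihood ratio tests (LRT) of identity and of sphericity, to John's test \cite{Joh71}, and to the Ledoit--Nagao--Wolf (LNW) test \cite{Nag73,LW02}. Each of the four power formulae is shown to have error $O(p^{-1/3})$, uniformly in $\Sigma$. Theorem \ref{thm:rates} gives the exact order of this error, with matching upper and lower bounds and no growth condition:
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c|c}
test & range in \cite{HJS23} & range here & largest error over $\Sigma$\\ \hline
both LRTs & $p/N\le1-\epsilon$ & $p\le N$ & $\varrho$\\
John & $p/N\le M$ & all $N,p$ & $N^{-1}+p^{-1}$\\
LNW & $p/N\le M$ & all $N,p$ & $N^{-1/2}+p^{-1}$
\end{tabular}
\end{center}
Here
\begin{equation}\label{eq:rho}
\varrho\equiv\frac{N}{p\,d\,\ell^{3/2}},\qquad d\equiv N-p+1,\qquad \ell\equiv\log\frac{eN}{d}.
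\end{equation}
We always have $\varrho\gtrsim1/p$. Moreover $\varrho\asymp_\epsilon1/p$ when $p/N\le1-\epsilon$, and $\varrho=\log^{-3/2}(ep)$ when $p=N$. The LRTs are undefined for $p>N$.

Other power calculations for these tests restrict the alternative. They assume finitely many spikes \cite{OMH13,WY13}, a convergent Stein loss \cite{WCM13}, or a bounded spectral norm \cite{CJ18,LY16}. In particular, Li and Yao \cite{LY16} treat John's test with $p\gg n$, for bounded $\|\Sigma\|_{\op}$ and $n^3=O(p)$. Cai and Ma \cite{CM13} approximate the power of a related $U$-statistic uniformly, and Hansen, Ploberger and Tong \cite{HPT26} prove its first-order optimality against dense random alternatives.

On the second-order side, Wakaki \cite{Wak07} derived Edgeworth expansions with error bounds for the null laws of both LRTs and for the non-null law of the identity LRT. Null approximations of the right order for the sample correlation determinant are due to Heiny, Johnston and Prochno \cite{HJP22} and Zhao \cite{Zha26}, and we build on them.

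\subsection{Organization}

Section \ref{sec:general} states and proves the contiguity bounds. Section \ref{sec:tests} states the results on covariance tests, and Section \ref{sec:aux} collects three auxiliary estimates. Sections \ref{sec:lrt} and \ref{sec:trace} prove the upper bounds and expansions, and Section \ref{sec:lower} proves the lower bounds. The standard facts that we use are listed as (A1)--(A5) in Appendix \ref{app}.

\subsection{Notation}

We write $\varphi$ for the standard normal density, $\zeta$ for a standard normal variable, and $\kappa_k$ for the $k$th cumulant. The $L^q$ norm is $\|\cdot\|_q$, and $W^{k,q}$ is the Gaussian Sobolev space. For $F\in W^{2,4}$,
\[
G(F)\equiv\big(\E\|\nabla F\|^4\big)^{1/4},\qquad H(F)\equiv\big(\E\|\nabla^2F\|_{\op}^4\big)^{1/4}.
\]
The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute in Sections \ref{sec:general} and \ref{sec:aux}. In Sections \ref{sec:lrt}--\ref{sec:lower} they may depend on the level $\alpha$ and, where these appear, on the bound $K$ and the order of a cumulant.

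\section{Sharp contiguity bounds}\label{sec:general}

\subsection{Statements}

Assume $T_0,T_1\in L^2$ and $\sigma_0>0$. Put
\[
F_i\equiv\frac{T_i-m_i}{\sigma_0},\qquad \eta_t\equiv\frac{\eps}{1+|t-\tau|},\qquad \omega(x)\equiv\frac{x^{2/3}}{\log^{1/3}(e+1/x)}.
\]
Since $1+|\tau|\le(1+|t|)(1+|t-\tau|)$, we have
\begin{equation}\label{eq:eta}
\eta_t\le(1+|t|)\,\berr\qquad\text{and}\qquad \eta_t\le(1\vee|\tau|)\,\berr .
\end{equation}

\begin{theorem}\label{thm:first}
Suppose $T_1-T_0\in W^{1,2}$. There is a universal constant $C$ such that for all $t\in\R$,
\[
|\mathcal R(t)|\le\err+C\omega(\eta_t)\le\err+C\omega\big((1+|t|)\,\berr\big).
\]
If $|\tau|\le K$, then $\sup_t|\mathcal R(t)|\le\err+C_K\,\omega(\berr)$.
\end{theorem}

\begin{proposition}\label{prop:sharp}
There is a sequence of examples with $n=1$, $p=2$, $\Sigma_0=\Sigma_1=I$ and $T\in W^{1,2}$ along which $\tau\to0$, $\berr\to0$, $\err=o(\omega(\berr))$ and $\mathcal R(0)\gtrsim\omega(\berr)$.
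\end{proposition}

A second derivative excludes these examples and changes the exponent.

\begin{theorem}\label{thm:second}
Suppose $T_0,T_1\in W^{1,2}$. Let $t\in\R$ and $s\equiv t-\tau$.
\begin{enumerate}
\item[(a)] If $T_0\in W^{2,4}$, then
\[
|\mathcal R(t)|\lesssim G(F_0)H(F_0)+G(F_0)^2\,\eta_t .
\]
\item[(b)] If $T_1\in W^{2,4}$, then
\[
\Big|\mathcal R(t)-\Big(\frac{\sigma_1}{\sigma_0}-1\Big)s\varphi(s)\Big|\lesssim\frac{G(F_1)H(F_1)}{1+s^2}+\eta_t^2 .
\]
\end{enumerate}
\end{theorem}

Both powers of $\eta_t$ are optimal. To see this, take $n=p=1$, $T(x)=x$, zero means, $\Sigma_0=1$ and $\Sigma_1=(1+\eps)^2$. Then $H(F_i)=0$ and
\[
\mathcal R(1)=\eps\varphi(1)-\tfrac12\eps^2\varphi(1)+O(\eps^3).
\]
The product $G(F_0)H(F_0)$ is the quantity through which $\err$ is bounded in \cite{HJS23}. So in their examples, part (a) needs no new derivative estimates.

Part (b) rests on a non-uniform form of Chatterjee's inequality \cite{Cha09}. Non-uniform Malliavin--Stein bounds appear in \cite{DVT24,BE24}, and we use the same decay of the Stein solution. The point of the following version is that it holds for arbitrary variance and is quadratic in the variance mismatch.

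\begin{lemma}\label{lem:nonunif}
Let $F\in W^{2,4}$ be centered, and let $v\equiv\|F\|_2-1$. For all $s\in\R$,
\[
\big|\Prob(F>s)-\bPhi(s)-vs\varphi(s)\big|\lesssim\frac{v^2+G(F)H(F)}{1+s^2}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:first}}

For all real $s$ and $w$,
\begin{equation}\label{eq:taylor}
|\bPhi(s-w)-\bPhi(s)|\lesssim\frac{|w|}{1+|s|},\qquad
|\bPhi(s-w)-\bPhi(s)-w\varphi(s)|\lesssim\frac{w^2}{1+s^2}.
\end{equation}
If $|w|\le(1+|s|)/2$, this is Taylor's formula, because $\varphi$ and $\varphi'$ are $O((1+s^2)^{-1})$ between $s$ and $s-w$. Otherwise it suffices that the left sides are at most $1$ and $1+|w|\varphi(s)$. The first bound is a variant of \cite[Lemma 2.5]{HJS23}.

We start from the decomposition used in \cite{HJS23}. Let $s\equiv t-\tau$ and $W\equiv F_1-F_0$, so that $\mathcal R(t)=\Prob(F_0+W>s)-\bPhi(s)$. We have $\E W=0$ and $\E\|\nabla W\|^2=\eps^2$, and we may assume $\eps>0$.

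Put $Y\equiv W^2/\eps^2$. By (A1), $\E Y\le1$ and $\E Y\log Y\le2$, so $\E Y\log^+Y\le3$. Hence $\Prob(|W|>u\eps)\le3/(2u^2\log u)$ for $u>1$. On the complementary event, $F_0+W$ is within $u\eps$ of $F_0$. Thus \eqref{eq:taylor} gives
\[
|\mathcal R(t)|\le\err+Cu\eta_t+\frac{3}{2u^2\log u}.
\]
If $\eta_t$ is smaller than a suitable absolute constant, take $u=(\eta_t\log(1/\eta_t))^{-1/3}$. Then $\log u\ge\frac14\log(1/\eta_t)$, and the last two terms are $O(\omega(\eta_t))$. For larger $\eta_t$ the claim is trivial. The other assertions follow from \eqref{eq:eta}, since $\omega$ is increasing and $\omega(Kx)\le K\omega(x)$ for $K\ge1$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Let $a$ be large, and define $\delta$ by $\Prob(-\delta<\zeta\le0)=\bPhi(a)$. Then $\delta\asymp\varphi(a)/a$ and $a^2\asymp\log(1/\delta)$. Let $f$ map $(a,\infty)$ monotonically to $(-\delta,0]$, and the complement monotonically to the complement, so that $f(\zeta)\sim\mathcal N(0,1)$. Let $w$ equal $0$ on $(-\infty,a-1/a]$, equal $\delta$ on $[a,\infty)$, and be linear in between. Then
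\[
\E w'(\zeta)^2\asymp\delta^3a^2,\qquad 0\le\E w(\zeta)\lesssim\delta^2,\qquad
\Prob\big(f(\zeta)+w(\zeta)>0\big)\ge\tfrac12+\bPhi(a).
\]
Choose $f_k\in C_0^\infty(\R)$ with $f_k(\zeta)\to f(\zeta)$ in $L^2$. Set
\[
T(x_1,x_2)\equiv f_k(x_1)+x_2w(x_1)/k,\qquad \mu_0=(0,0),\qquad \mu_1=(0,k).
\]
Then $T_1-T_0=w(Z_1)$, and $T_0\to f(Z_1)$ in $L^2$ as $k\to\infty$. Therefore $\err\to0$, $\tau\to\E w(\zeta)$ and $\berr^2\to\E w'(\zeta)^2$. By the portmanteau theorem,
\[
\liminf_k\mathcal R(0)\ge\bPhi(a)-C\delta^2\gtrsim\delta .
\]
For large $k$ we have $\berr^2\asymp\delta^3\log(1/\delta)$, so $\omega(\berr)\asymp\delta$. Let $a\to\infty$, with $k=k(a)$ so large that $\err\le\delta^2$. \qed

\subsection{Proofs of Lemma \ref{lem:nonunif} and Theorem \ref{thm:second}}

Let $f_s$ be the Stein solution (A4), and let $\Gamma$ be the bilinear form (A3). For centered $F\in W^{1,2}$,
\begin{equation}\label{eq:stein}
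\Prob(F>s)-\bPhi(s)=\E\big[f_s'(F)\big(\Gamma(F,F)-1\big)\big].
\end{equation}
If $|s|\ge1$ and $|y|\le|s|/2$, the formula for $f_s$ gives $|f_s'(y)|\le\bPhi(|s|)(1+\sqrt{2\pi}|s|e^{s^2/8})\lesssim s^{-2}$. Since also $|f_s'|\le1$,
\begin{equation}\label{eq:decay}
|f_s'(y)|\lesssim 1\wedge\frac{1+y^2}{1+s^2}\lesssim1\wedge\frac{1+|y|}{1+|s|}.
\end{equation}
Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
|\Prob(F>s)-\bPhi(s)|\lesssim\frac{1+\E F^2}{1+s^2}.
\end{equation}
Finally, for centered $F\in W^{2,4}$, truncation in (A3) gives $\E F^4=3\E[F^2\Gamma(F,F)]$. Hence
\begin{equation}\label{eq:L4}
\|F\|_4^2\le3\|\Gamma(F,F)\|_2\le3G(F)^2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:nonunif}]
If $|v|\ge1/2$ or $G(F)H(F)\ge1$, the claim follows from \eqref{eq:cheb}. Otherwise let $\tilde F\equiv F/(1+v)$. By (A3), $\|\Gamma(\tilde F,\tilde F)-1\|_2\lesssim G(F)H(F)\le1$, so $\|\tilde F\|_4\lesssim1$ by \eqref{eq:L4}. Now \eqref{eq:stein}, \eqref{eq:decay} and the Cauchy--Schwarz inequality give
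\[
\Big|\Prob(F>s)-\bPhi\Big(\frac{s}{1+v}\Big)\Big|\lesssim\frac{G(F)H(F)}{1+s^2}.
\]
The map $v\mapsto\bPhi(s/(1+v))$ has derivative $s\varphi(s)$ at $0$. Its second derivative is $O((1+s^2)^{-1})$ on $[-1/2,1/2]$. Taylor's formula finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $W\equiv F_1-F_0$, so that $\|W\|_2\le\eps$. Part (b) is Lemma \ref{lem:nonunif} for $F_1$, because $|\sigma_1/\sigma_0-1|\le\|W\|_2\le\eps$.

For (a), write $G_0\equiv G(F_0)$, and note that $G_0\ge1$ by the Poincar\'e inequality. We may assume $\eta_t\le1$. If $\eps(1+|s|)\ge1$, then \eqref{eq:cheb} gives $|\mathcal R(t)|\lesssim\eta_t+\eta_t^2$. So assume $\eps(1+|s|)<1$. Then $\eps^2\le\eta_t\le(1+|s|)^{-2}$, and by \eqref{eq:decay} and \eqref{eq:L4},
\[
\|f_s'(F_1)\|_4\lesssim\frac{1+\|F_0\|_4}{1+|s|}+\Big\|1\wedge\frac{|W|}{1+|s|}\Big\|_4
\lesssim\frac{G_0}{1+|s|}+\eta_t^{1/2}\lesssim\frac{G_0}{1+|s|}.
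\]
Apply \eqref{eq:stein} to $F_1$, and expand
\[
\Gamma(F_1,F_1)-1=\big(\Gamma(F_0,F_0)-1\big)+\Gamma(F_0,W)+\Gamma(W,F_0)+\Gamma(W,W).
\]
By (A3), the first term contributes $O(G_0H(F_0))$, and the last contributes at most $\eps^2\le\eta_t$. By H\"older's inequality, each middle term contributes at most $\|f_s'(F_1)\|_4G_0\eps\lesssim G_0^2\eta_t$.
\end{proof}

\section{Applications to covariance testing}\label{sec:tests}

\subsection{The tests}

Let $S$ be the unbiased sample covariance matrix of $n=N+1$ observations from $\mathcal N_p(\mu,\Sigma)$, with $\Sigma$ positive definite and $N,p\ge2$. From now on $Z$ is $N\times p$, and we realize $S$ as $N^{-1}\Sigma^{1/2}Z^\top Z\Sigma^{1/2}$. The statistics for testing $\Sigma=I$ are
\[
T_{\rm LRT}\equiv\frac N2\big[\tr S-\log\det S-p\big],\qquad
T_{\rm LNW}\equiv\frac N4\Big[\tr(S-I)^2-\frac{\tr^2S}{N}\Big].
\]
The statistics for testing sphericity are
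\[
T_{\rm LRT,s}\equiv\frac N2\Big[p\log\frac{\tr S}{p}-\log\det S\Big],\qquad
T_{\rm J}\equiv\frac N4\tr\Big(\frac{pS}{\tr S}-I\Big)^2.
\]
The last two are scale invariant, so \emph{for the sphericity tests we always normalize $\tr\Sigma=p$}.

Fix $\alpha\in(0,1)$ and let $z\equiv\bPhi^{-1}(\alpha)$. Each test rejects when $T>m_0+z\sigma_0$, where $m_0$ and $\sigma_0$ are the null mean and standard deviation of its statistic. Put
\begin{gather*}
\Delta\equiv\Sigma-I,\qquad D\equiv\|\Delta\|_F^2,\qquad\bar\Delta\equiv\tr\Delta/p,\\
L\equiv\tr\Sigma-\log\det\Sigma-p,\qquad r\equiv N^{-1}+p^{-1}.
\end{gather*}
In the rest of the paper $\tau$ denotes the explicit shift used in \cite[Theorems 3.3, 3.6, 3.9 and 3.12]{HJS23}:
\[
\tau\equiv\frac{NL}{2\sigma_0}\quad\text{for the LRTs},\qquad
\tau\equiv\frac{ND}{4\sigma_0}\quad\text{for John's test and the LNW test}.
\]
With $s\equiv z-\tau$, the error of their power formula is
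\[
\mathcal E(\Sigma)\equiv\Prob_\Sigma(T>m_0+z\sigma_0)-\bPhi(s).
\]

\subsection{The largest error over all alternatives}

\begin{theorem}\label{thm:rates}
For every $\alpha\in(0,1)$,
\[
\sup_\Sigma|\mathcal E(\Sigma)|\asymp_\alpha
\begin{cases}
\varrho&\text{for both LRTs, if }p\le N,\\
N^{-1}+p^{-1}&\text{for John's test},\\
N^{-1/2}+p^{-1}&\text{for the LNW test}.
\end{cases}
\]
The upper bounds hold for all $N,p\ge2$, and the lower bounds hold for $N\wedge p\ge C_\alpha$. Moreover, the LNW test satisfies
\begin{equation}\label{eq:corrected}
\sup_\Sigma\big|\mathcal E(\Sigma)-\bar\Delta(1+2s)\varphi(s)\big|\lesssim_\alpha N^{-1}+p^{-1}.
\end{equation}
\end{theorem}

Thus all four formulae hold uniformly in $\Sigma$ as soon as $N\wedge p\to\infty$. By \eqref{eq:corrected}, the slower rate of the LNW test is caused entirely by the scale of $\Sigma$, and one explicit term removes it.

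\subsection{Second-order expansions}

Let $\psi$ be the digamma function, and put
\[
\kappa\equiv\frac{\sum_{j=1}^{p-1}\big[\psi''(\frac N2)-\psi''(\frac{N-j}2)\big]}{\big(\sum_{j=1}^{p-1}\big[\psi'(\frac{N-j}2)-\psi'(\frac N2)\big]\big)^{3/2}} .
\]
Lemma \ref{lem:logdet} shows that $\kappa\asymp\varrho$.

\begin{theorem}\label{thm:expansion}
Fix $\alpha$ and $K$. As $N\wedge p\to\infty$, the following hold uniformly over all $\Sigma$ with $\tau\le K$.
\begin{enumerate}
\item[(a)] For both LRTs, with $p\le N$,
\[
\mathcal E(\Sigma)=\varphi(s)\Big[\frac\kappa6(s^2-1)+\frac{ND}{4\sigma_0^2}\,s\Big]+o(\varrho).
\]
\item[(b)] For John's test, and for the LNW test when $\tr\Sigma=p$,
\[
\mathcal E(\Sigma)=\varphi(s)\Big[\frac{2r}3(s^2-1)+\frac\tau N(1+2s)+\frac{N\|\Sigma\Delta\|_F^2}{p^2}\,s\Big]+o(r).
\]
\end{enumerate}
\end{theorem}

Both tests in (b) have $\sigma_0=\frac p2(1+\frac r2+O(r^2))$, by \eqref{eq:sigma0} below. Their powers against these alternatives therefore agree up to $o(r)$, and both have size $\alpha+\frac23r(z^2-1)\varphi(z)+o(r)$. Part (a) overlaps with \cite{Wak07} for the identity test and under the null, and we claim no novelty for those cases. We include them because they come from the same proof and are needed for the lower bounds.

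\section{Auxiliary estimates}\label{sec:aux}

For $p\le N$, let $\widehat R$ be the Gram matrix of the normalized columns of $Z$. Set
\[
A\equiv-\tfrac N2\log\det\widehat R,\qquad\sigma_A\equiv\sd(A),\qquad\xi\equiv(A-\E A)/\sigma_A .
\]
The next lemma is essentially known: see \cite{HJP22} for the Berry--Esseen bound and \cite{Zha26} for the expansion. We give a short proof of the form that we need.

\begin{lemma}\label{lem:logdet}
We have $\sigma_A^2\asymp p^2\ell$ and $\kappa_3(\xi)=\kappa\asymp\varrho$. For $p$ large,
\[
\sup_y\Big|\Prob(\xi>y)-\bPhi(y)-\frac\kappa6(y^2-1)\varphi(y)\Big|\lesssim\varrho^2\ell\lesssim\frac{\varrho}{\sqrt{\log p}} .
\]
\end{lemma}

\begin{proof}
By Gram--Schmidt, $\det\widehat R$ is a product of independent variables $\beta_j\sim\mathrm{Beta}(\frac{N-j}2,\frac j2)$, $1\le j<p$. Write $a\equiv(N-j)/2$ and $a'\equiv N/2$. The beta integral and the product formula for the gamma function give
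\[
\big|\E\beta_j^{iu}\big|^2=\prod_{k\ge0}\frac{1+u^2/(a'+k)^2}{1+u^2/(a+k)^2},
\]
which decreases in $|u|$. They also show that $-\log\beta_j$ is infinitely divisible with no Gaussian part and with L\'evy density
\[
y^{-1}\sum_{k\ge0}\big(e^{-(a+k)y}-e^{-(a'+k)y}\big),\qquad y>0 .
\]
For $m=2,3,4$, its $m$th cumulant is therefore $m!\int_a^{a'}\sum_{k\ge0}(u+k)^{-m-1}du\asymp\int_a^{a'}u^{-m}du$. Summing over $j$ gives $\kappa_3(\xi)=\kappa$ and
\[
\kappa_m(A)\asymp N^m\int_d^N(u-d+1)u^{-m}\,du .
\]
If $d\ge N/2$, the right side is of order $p^2$. If $d<N/2$, then $p\asymp N$, and $u/3\le u-d+1\le u$ for $u\ge3d/2$. In both cases,
\[
\kappa_2(A)\asymp p^2\ell,\qquad\kappa_3(A)\asymp p^2N/d,\qquad\kappa_4(A)\asymp p^2N^2/d^2 .
\]
Thus $\kappa\asymp\varrho$ and $\kappa_4(\xi)\asymp\varrho^2\ell$. Also $\varrho\ell\lesssim(\log p)^{-1/2}$: it is at most $2/p$ if $d\ge N/2$, and otherwise we use $d\sqrt\ell\ge\sqrt{\log(eN)}$.

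Let $\phi$ be the characteristic function of $\xi$, and put $w(u)\equiv\log\phi(u)+u^2/2$. The L\'evy measure is carried by $(0,\infty)$, so
\[
|w(u)|\le\kappa|u|^3/6,\qquad|w(u)-\kappa(iu)^3/6|\le\kappa_4(\xi)u^4/24 .
\]
For $|u|\le1/\kappa$ it follows that $|\phi(u)|\le e^{-u^2/3}$ and
\[
\big|\phi(u)-e^{-u^2/2}\big(1+\kappa(iu)^3/6\big)\big|\le\big(\kappa^2u^6+\kappa_4(\xi)u^4\big)e^{-u^2/3}.
\]
For $|u|\ge1/\kappa$, monotonicity gives $|\phi(u)|\le e^{-1/(3\kappa^2)}$. Esseen's smoothing inequality \cite[Section XVI.3]{Fel71}, with cutoff $\kappa^{-2}$, bounds the supremum by $C(\kappa^2+\kappa_4(\xi))$.
\end{proof}

The second lemma is a variant of the exact Berry--Esseen asymptotics of Nourdin and Peccati \cite{NP09}. A condition on cumulants replaces their joint central limit theorem.

\begin{lemma}\label{lem:edgeworth}
Let $r_j\to0$, and let $F_j$ be centered polynomials of Gaussian vectors with $\var F_j=1$. Suppose that $G(F_j)H(F_j)=O(r_j)$, that $\kappa_3(F_j)/r_j\to b$, and that $\kappa_k(F_j)=o(r_j)$ for each $k\ge4$. Then, uniformly for $y$ in bounded sets,
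\[
\Prob(F_j>y)=\bPhi(y)+\frac{br_j}6(y^2-1)\varphi(y)+o(r_j).
\]
\end{lemma}

\begin{proof}
By (A3), $Y_j\equiv(\Gamma(F_j,F_j)-1)/r_j$ is bounded in $L^2$. The moments of $F_j$ converge to those of $\zeta$. Pass to any subsequence along which $(F_j,Y_j)$ converges in law to some $(\zeta,Y)$ and the thresholds $y_j$ converge to some $y$. By (A3) and the recursion between moments and cumulants,
\[
\E[Y_jF_j^k]=\frac1{r_j}\Big(\frac{\E F_j^{k+2}}{k+1}-\E F_j^k\Big)=\frac{bk}2\,\E F_j^{k-1}+o(1)\longrightarrow\frac b2\,\E\zeta^{k+1}.
\]
By uniform integrability the limit equals $\E[Y\zeta^k]$. Polynomials are dense in $L^2$ of the Gaussian measure, so $\E[Y\mid\zeta]=b\zeta/2$.

The function $f_y'(x)$ is bounded, and it is jointly continuous off $\{x=y\}$. So \eqref{eq:stein} gives
\[
r_j^{-1}\big(\Prob(F_j>y_j)-\bPhi(y_j)\big)\longrightarrow\tfrac b2\,\E[\zeta f_y'(\zeta)].
\]
Multiply the Stein equation by $\zeta^3-3\zeta$ and integrate by parts. This gives $\E[\zeta f_y'(\zeta)]=(y^2-1)\varphi(y)/3$.
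\end{proof}

The last estimate is standard. Write $a_k\equiv\tr\Sigma^k$ and $\lambda\equiv\|\Sigma\|_{\op}$.

\begin{lemma}\label{lem:spectral}
We have
\[
\big\|\,\|Z\Sigma Z^\top-a_1I\|_{\op}\big\|_4\lesssim\sqrt{Na_2}+N\lambda,\qquad
\big\|\,\|Z\Sigma\|_{\op}^2\big\|_4\lesssim a_2+N\lambda^2 .
\]
\end{lemma}

\begin{proof}
For a unit vector $u$ and $y>0$, \cite[Lemma 1]{LM00} gives $|u^\top Z\Sigma Z^\top u-a_1|\le2\sqrt{a_2y}+2\lambda y$ with probability at least $1-2e^{-y}$. A union bound over a $1/4$-net of size $9^N$ gives the first claim. For the second, apply the first to $\Sigma^2$ and use $a_4\le a_2\lambda^2$.
\end{proof}

\section{Proofs for the likelihood ratio tests}\label{sec:lrt}

Since $\varrho\gtrsim1/p$, we may assume that $p$ exceeds a large constant. Let $x\equiv1+\tau$, and note that $1+|s|\asymp x$. The plan is to split $T$ into the variable $A$, whose law does not depend on $\Sigma$, and an \emph{independent} perturbation. Independence removes the linear term of the contiguity error, even when $p=N$.

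\subsection{Decomposition}

By orthogonal invariance we take $\Sigma=\mathrm{diag}(\lambda_1,\dots,\lambda_p)$. Let $NY_j\sim\chi^2_N$ be the squared length of the $j$th column of $Z$. The $Y_j$ are independent of each other and of $\widehat R$, and
\[
\tr S=\sum_j\lambda_jY_j,\qquad\det S=\det\widehat R\cdot\prod_j\lambda_jY_j .
\]
Let $g(y)\equiv y-1-\log y$, so that $L=\sum_jg(\lambda_j)$. Since $g(\lambda y)=g(\lambda)+g(y)+(\lambda-1)(y-1)$,
\[
T=A+\tfrac N2L+B_1+B_2-B_3,
\]
where
\[
B_1\equiv\frac N2\sum_jg(Y_j),\qquad B_2\equiv\frac N2\sum_j(\lambda_j-1)(Y_j-1).
\]
For the identity test $B_3\equiv0$. For the sphericity test $B_3\equiv\frac{Np}2g(\bar Y)$, with $\bar Y\equiv p^{-1}\sum_j\lambda_jY_j$.

From $g(y)=\int_1^y(1-1/u)\,du$ we get
\begin{equation}\label{eq:g}
\frac{(y-1)^2}{2(1\vee y)}\le g(y)\le\frac{(y-1)^2}{y},\qquad
\Big|g(y)-\frac{(y-1)^2}2\Big|\le|y-1|^3\Big(1+\frac1y\Big).
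\end{equation}
Since $y\lesssim1+g(y)$, the first inequality gives $D\lesssim L+L^2$. When $\tr\Sigma=p$ it also gives $D\le2pL$.

In the sphericity case $\bar Y$ is a convex combination of the $Y_j$, so $\|1/\bar Y\|_8\le\|1/Y_1\|_8\lesssim1$. Also $\var\bar Y=2(1+D/p)/(Np)$. By \eqref{eq:g}, H\"older's inequality and (A2),
\begin{equation}\label{eq:B3}
\|B_3\|_4\lesssim1+\frac Dp\lesssim1+L,\qquad
\E B_3=\frac{1+D/p}2+O\Big(\frac{(1+D/p)^{3/2}}{\sqrt{Np}}\Big).
\end{equation}
In the same way $\|g(Y_j)\|_4\lesssim1/N$. By independence of the $Y_j$ and by (A2),
\[
\|B_1-\E B_1\|_4\lesssim\sqrt p,\qquad\|B_2\|_4^2\lesssim\var B_2=ND/2 .
\]
Moreover $B_1$ and $B_2$ are uncorrelated, because $\mathrm{Cov}(\log Y_j,Y_j)=2/N=\var Y_j$. Taking $\Sigma=I$ in these bounds gives
\begin{equation}\label{eq:w0}
\sigma_0^2/\sigma_A^2=1+w_0+O(p^{-3/2}),\qquad w_0\equiv\var B_1/\sigma_A^2=O(1/p).
\end{equation}

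Let $W$ be the centered version of $(B_1+B_2-B_3)/\sigma_A$. It is independent of $\xi$. The test rejects if and only if $\xi+W>s'$, where
\[
s'\equiv\big(\sigma_0s+\E_\Sigma B_3-\E_IB_3\big)/\sigma_A .
\]
Now use $L=2\sigma_0\tau/N$, $\sigma_0\gtrsim p$ and $N\ge p$. We obtain
\begin{equation}\label{eq:W}
|s'-s|\lesssim\frac xp,\qquad
\|W\|_4^2\lesssim\frac{p+N(L+L^2)+1+L^2}{\sigma_0^2}\lesssim\frac{x^2}p .
\end{equation}

\subsection{Upper bound in Theorem \ref{thm:rates}}

Conditioning on $W$, Lemma \ref{lem:logdet} shows that the power is $\E\bPhi(s'-W)+O(\varrho)$. For large $p$, \eqref{eq:W} gives $1+|s'|\asymp x$. Since $\E W=0$, the two bounds in \eqref{eq:taylor} yield
\[
\big|\E\bPhi(s'-W)-\bPhi(s)\big|\lesssim\frac{\E W^2}{1+s'^2}+\frac{|s'-s|}{1+|s|}\lesssim\frac1p\lesssim\varrho .
\]
This holds for every $\Sigma$. \qed

\subsection{Proof of Theorem \ref{thm:expansion}(a)}

If $\tau\le K$, then $L\lesssim p\sqrt\ell/N\lesssim\sqrt{\log p}$, so $D/p\to0$. By \eqref{eq:B3}, $\|B_3\|_4\lesssim1$ and $\E_\Sigma B_3-\E_IB_3\to0$. Hence \eqref{eq:w0} and \eqref{eq:W} give
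\[
s'=s\Big(1+\frac{w_0}2\Big)+o(1/p),\qquad
\E W^2=w_0+\frac{ND}{2\sigma_0^2}+O(p^{-3/2}),
\]
and $\E|W|^3\lesssim p^{-3/2}$. By Taylor's formula,
\begin{align*}
\E\bPhi(s'-W)&=\bPhi(s')+\tfrac12\E W^2\cdot s'\varphi(s')+O(p^{-3/2})\\
&=\bPhi(s)+\frac{ND}{4\sigma_0^2}\,s\varphi(s)+o(1/p),
\end{align*}
since the two terms in $w_0$ cancel. The function $(y^2-1)\varphi(y)$ is Lipschitz. So the Edgeworth term of Lemma \ref{lem:logdet}, evaluated at $s'-W$ and averaged, contributes $\frac\kappa6(s^2-1)\varphi(s)+o(\varrho)$. \qed

\section{Proofs for John's test and the LNW test}\label{sec:trace}

We may assume that $r$ is smaller than a suitable constant. Again let $x\equiv1+\tau$. We repeatedly use $1/(Np)\le r^2$ and the elementary bounds
\begin{gather*}
\lambda^2\lesssim1+D,\qquad a_2=p(1+2\bar\Delta)+D\lesssim p+D,\qquad\bar\Delta^2\le D/p,\\
a_4\lesssim p+D^2,\qquad\|\Sigma\Delta\|_F^2\lesssim D+D^2 .
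\end{gather*}

\subsection{Reduction to a quartic polynomial}

Let $M\equiv Z\Sigma Z^\top$ and
\[
U\equiv\tr M^2-c\tr^2M-2\beta N\tr M .
\]
We consider two cases:
\begin{itemize}
\item[(I)] $\beta=1$ and $c=1/N$;
\item[(II)] $\beta=0$, $c=r+O(1/(Np))$ and $a_1=p$.
\end{itemize}
In case (I), $T_{\rm LNW}=U/(4N)+Np/4$. Case (II) will cover John's test.

Let $Q_1$ and $Q_2$ be the components of $\tr M^2$ and $\tr^2M$ in the fourth Wiener chaos. Wick's formula gives
\begin{align}
U&=\E U+2\big(\tr ZBZ^\top-N\tr B\big)+Q_1-cQ_2,\label{eq:chaos}\\
\E U&=N(1-cN)a_1^2+N(N+1-2c)a_2-2\beta N^2a_1,\notag\\
B&\equiv(N+1-2c)\Sigma^2+\big((1-cN)a_1-\beta N\big)\Sigma .\notag
\end{align}
In both cases $(1-cN)a_1-\beta N=-N+O(1)$. Therefore
\begin{gather}
\|B-N\Sigma\Delta\|_F\lesssim\sqrt p+D,\label{eq:B}\\
\E_\Sigma U-\E_IU=N^2D+N(1-2c)(D+2p\bar\Delta).\label{eq:mean}
\end{gather}

For a pairing $\pi$ of $\{1,2,3,4\}$ and a symmetric matrix $P$, let $P_\pi$ be the four-index tensor with one factor $P$ for each pair. The kernels of $Q_1$ and $Q_2$ are $(I_N)_\pi\otimes\Sigma_\varsigma$ and $(I_N)_\varsigma\otimes\Sigma_\varsigma$, where $\pi=(14)(23)$ and $\varsigma=(12)(34)$. The inner product $\langle P_\pi,P_{\pi'}\rangle$ is $\tr^2P^2$ if $\pi=\pi'$, and $\tr P^4$ otherwise. Each permutation of the three pairings is induced by four permutations of the indices. Hence
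\begin{align*}
\E Q_1^2&=4\big[N(N+1)a_2^2+N(N+3)a_4\big],\\
\E Q_1Q_2&=8\big[Na_2^2+N(N+1)a_4\big],\qquad\E Q_2^2=8\big[N^2a_2^2+2Na_4\big].
\end{align*}
It follows that
\begin{equation}\label{eq:V}
\mathcal V(\Sigma)\equiv\frac{\var_\Sigma U}{(2Np)^2}=k_1\frac{a_2^2}{p^2}+k_2\frac{a_4}{p^2}+\frac{2\|B\|_F^2}{Np^2},
\end{equation}
where $k_1=1+1/N+O(r^2)$ and $k_2=1+O(r)$ do not depend on $\Sigma$. In particular, $\mathcal V(I)=1+r+O(r^2)$.

Next, $T_{\rm J}=\frac N4(p^2\rho-p)$ with $\rho\equiv\tr M^2/\tr^2M$. Under the null, $\rho$ depends only on $Z/\|Z\|_F$, so it is independent of $\tr M\sim\chi^2_{Np}$. Thus
\[
\E_I\rho=\frac{\E_I\tr M^2}{\E_I\tr^2M}=\frac{N+p+1}{Np+2}=r+O\Big(\frac1{Np}\Big).
\]
John's test rejects if and only if $U>0$, where $\beta=0$ and $c\equiv\E_I\rho+4z\sigma_0/(Np^2)$. Write $U=(\rho-c)\tr^2M$. By independence and the chi-square moments,
\begin{equation}\label{eq:john}
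\E_IU=-4Nz\sigma_0\big(1+O(r^2)\big),\qquad\sd_I(U)=4N\sigma_0\big(1+O(r^2)\big).
\end{equation}
For $z=0$ this $c$ falls under (II), so \eqref{eq:V} and \eqref{eq:john} give
\begin{equation}\label{eq:sigma0}
\sigma_0=\frac p2\Big(1+\frac r2+O(r^2)\Big).
\end{equation}
In turn, \eqref{eq:sigma0} shows that $c$ falls under (II) for every fixed $z$. For the LNW test $\sd_I(U)=4N\sigma_0$, so \eqref{eq:sigma0} holds there too. For both tests, then,
\[
D=\frac{2p\tau}N\big(1+O(r)\big),\qquad\bar\Delta^2\lesssim\frac\tau N .
\]

Put $F\equiv(U-\E_\Sigma U)/(4N\sigma_0)$. By \eqref{eq:mean} and \eqref{eq:john}, each test rejects if and only if $F>s'$, where
\begin{equation}\label{eq:threshold}
s'=s-\tau/N-\bar\Delta+O(r^{3/2}x).
\end{equation}
Also $\var F=(1+O(r^2))\mathcal V(\Sigma)/\mathcal V(I)$. The elementary bounds and \eqref{eq:B} show that the last two terms of \eqref{eq:V} are $O(rx^2)$. Hence
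\begin{equation}\label{eq:varF}
\var F=(1+2\bar\Delta)^2+O(rx^2).
\end{equation}

\subsection{Derivative bounds}

Let $P^\circ\equiv P-N^{-1}(\tr P)I$ and $\theta\equiv c-1/N$. Thus $\theta=0$ in case (I), and $\theta\asymp1/p$ in case (II). We have
\[
U=\|M^\circ\|_F^2-\theta\tr^2M-2\beta N\tr M .
\]
Removing the trace in this way is what allows $p\gg N$. For a direction $\Theta\in\R^{N\times p}$ with $\|\Theta\|_F=1$, put $M_1\equiv Z\Sigma\Theta^\top+\Theta\Sigma Z^\top$ and $M_2\equiv\Theta\Sigma\Theta^\top$. Then
\[
\tfrac12\nabla^2U[\Theta,\Theta]=\|M_1^\circ\|_F^2-\theta\tr^2M_1+2\langle M^\circ,M_2\rangle-2(\theta\tr M+\beta N)\tr M_2 .
\]
Here $\|M_1^\circ\|_F\le2\|Z\Sigma\|_{\op}$ and $\tr^2M_1\le4\|Z\Sigma\|_F^2\le4p\|Z\Sigma\|_{\op}^2$. The matrix $M_2$ is positive semidefinite, with trace at most $\lambda$. Therefore
\[
\|\nabla^2U\|_{\op}\lesssim\|Z\Sigma\|_{\op}^2+\lambda\big(\|M-a_1I\|_{\op}+\theta\tr M+N\big).
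\]
Since $\|\theta\tr M\|_4\lesssim N$, Lemma \ref{lem:spectral} gives
\[
H(U)\lesssim a_2+N(1+\lambda^2)\lesssim N+p+ND\lesssim N+px .
\]
As $F$ is a polynomial of degree four, (A2) gives $G(F)\lesssim\sd(F)$. Thus
\begin{equation}\label{eq:GH}
G(F)H(F)\lesssim rx\cdot\sd(F).
\end{equation}

\subsection{Upper bounds in Theorem \ref{thm:rates}}

We prove \eqref{eq:corrected} for both tests. This suffices, because $\bar\Delta=0$ for John's test, and $|\bar\Delta(1+2s)\varphi(s)|\lesssim N^{-1/2}$ for the LNW test.

Suppose first that $rx^2>1$. Then $\tau$ is large, and $s'\le-\tau/2$ by \eqref{eq:threshold}. Chebyshev's inequality and \eqref{eq:varF} give
\[
\Prob(F\le s')\lesssim(1+rx^2)/x^2\lesssim r .
\]
Both $1-\bPhi(s)$ and $\bar\Delta(1+2s)\varphi(s)$ are $O(x^{-2})=O(r)$, which proves the claim in this case.

Now suppose that $rx^2\le1$. Then $|\bar\Delta|+|s'-s|\lesssim\sqrt{rx}\le r^{1/4}$, so $1+|s'|\asymp x$. By \eqref{eq:varF}, $v\equiv\sd(F)-1$ satisfies
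\[
v=2\bar\Delta+O(rx^2),\qquad v^2\lesssim rx^2 .
\]
Lemma \ref{lem:nonunif} and \eqref{eq:GH} give
\[
\Prob(F>s')=\bPhi(s')+vs'\varphi(s')+O(r).
\]
Finally, $s'-s=-\bar\Delta+O(rx)$ and $\bar\Delta^2\lesssim rx$. Between $s$ and $s'$, the function $\varphi$ and its derivatives decay faster than any power of $x$. Taylor's formula therefore gives
\[
\bPhi(s')=\bPhi(s)+\bar\Delta\varphi(s)+O(r),\qquad vs'\varphi(s')=2\bar\Delta s\varphi(s)+O(r),
\]
and \eqref{eq:corrected} follows. \qed

\subsection{Proof of Theorem \ref{thm:expansion}(b)}

Now $\bar\Delta=0$ and $\tau\le K$, so $D\lesssim p/N$.

\emph{Step 1: the variance.} We have $|a_4-p|\lesssim D+D^2\lesssim p^2r^2$. By \eqref{eq:B},
\[
\frac{\|B\|_F}{\sqrt N\,p}=\frac{\sqrt N\|\Sigma\Delta\|_F}p+O(r),
\]
and the first term on the right is $O(\sqrt r)$. So \eqref{eq:V} gives
\begin{equation}\label{eq:v}
v\equiv\sd(F)-1=\frac{2\tau}N+\frac{N\|\Sigma\Delta\|_F^2}{p^2}+O(r^{3/2}).
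\end{equation}

\emph{Step 2: the kernels.} Let $\tilde F\equiv F/(1+v)$, and call $\mathsf k\equiv(I_N)_\pi\otimes(I_p)_\varsigma/(2Np)$ the \emph{main} kernel. Its Frobenius norm is $1/2$. By \eqref{eq:chaos}, $\tilde F$ is the Wick polynomial with kernel $\mathsf k$, plus Wick polynomials of orders two and four whose kernels have norm $O(\sqrt r)$. We call these kernels \emph{small}. The norm bound follows from Step 1, from $c=O(r)$, and from
\[
\|\Sigma_\varsigma-(I_p)_\varsigma\|_F\le\sqrt D\,(\sqrt{a_2}+\sqrt p)\lesssim p/\sqrt N .
\]

Contract two copies of $2Np\,\mathsf k$ along $m\in\{1,2,3\}$ pairs of legs. The result is a row factor times a column factor. In the row factor, the pairs of $\pi$ and the $m$ contracted edges form $4-m$ paths and at most one cycle. Each path contributes $\sqrt N$ to the norm, and a cycle contributes $N$. There is no cycle when $m=1$. When $m=2$, there is one only if the two legs form a pair of $\pi$. The same holds for the column factor, with $p$ and $\varsigma$.

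Since $\pi$ and $\varsigma$ have no pair in common, the norm is at most the largest of $(Np)^{3/2}$, $N^2p$ and $Np^2$. So such a contraction of two main kernels has norm $O(r)$. Consequently $\mathsf k$, viewed as a matrix with $m$ legs on one side, has operator norm $O(\sqrt r)$. A contraction of $\mathsf k$ with a small kernel along $m\le3$ legs thus also has norm $O(r)$.

\emph{Step 3: the cumulants.} We expand $\kappa_k(\tilde F)$, $k\ge3$, by (A5). We bound diagrams by merging adjacent vertices, an idea used in \cite{ST16}. Merging two vertices means contracting all edges between them. The Frobenius norm is submultiplicative under merging, so a diagram is bounded by the product of the norms of its vertices, before or after any mergers. In a connected diagram with $k\ge3$, two vertices share at most three edges, so Step 2 applies.
\begin{itemize}
\item A diagram with at least three small vertices is $O(r^{3/2})$.
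\item With exactly two, merge a main vertex with one of its neighbors. A small vertex remains, so the diagram is $O(r^{3/2})$.
\item With exactly one, the main vertices have at least eight legs, so two of them are adjacent. Merging these gives $O(r^{3/2})$.
\item With none and $k\ge4$, the graph is connected and $4$-regular, so it is not a star. It therefore has two disjoint edges, and merging along both gives $O(r^2)$.
\end{itemize}

There remain the diagrams with three main vertices, in which each pair of vertices shares two edges. Such a diagram equals $N^ap^b/(2Np)^3$, where $a\le3$ and $b\le3$ count the row and column cycles. We have $a=3$ if and only if, at each vertex, the two legs going to the same neighbor form a pair of $\pi$. There are $2^3\cdot2^3=64$ such diagrams. In each of them the column cycles wind around the triangle, so $b\in\{1,2\}$. Exchanging the ends of two parallel edges switches the value of $b$, so $32$ of them have $b=2$. The case $b=3$ is symmetric. These diagrams therefore sum to
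\[
\frac{32(N^3p^2+N^2p^3)+O(N^3p+N^2p^2+Np^3)}{8N^3p^3}=4r+O(r^2).
\]
We conclude that $\kappa_3(\tilde F)=4r+O(r^{3/2})$, and that $\kappa_k(\tilde F)=O(r^{3/2})$ for $k\ge4$.

\emph{Step 4: conclusion.} By \eqref{eq:GH}, Lemma \ref{lem:edgeworth} applies to $\tilde F$ with $b=4$, along every admissible sequence of $(N,p,\Sigma)$. By \eqref{eq:threshold}, the test rejects when $\tilde F$ exceeds
\[
s'/(1+v)=s-\tau/N-sv+O(r^{3/2}).
\]
The power is therefore $\bPhi(s)+\varphi(s)\big[\tau/N+sv+\frac23r(s^2-1)\big]+o(r)$. Substituting \eqref{eq:v} completes the proof. \qed

\section{Proof of the lower bounds}\label{sec:lower}

Let $\Sigma_h$ have $\lfloor p/2\rfloor$ eigenvalues $1+h$, equally many eigenvalues $1-h$, and one eigenvalue $1$ if $p$ is odd. Then $\tr\Sigma_h=p$. For each $\tau\in\{0,1,2\}$, choose $h\ge0$ so that $\Sigma_h$ has shift $\tau$.

We have $h^2\lesssim\sqrt\ell/N$ for the LRTs and $h^2\lesssim1/N$ for the other two tests, so $h\to0$. Hence $D=2L(1+o(1))$ and $\|\Sigma_h\Delta\|_F^2=D(1+o(1))$. Recall that $\tau=z-s$ and $1/\sigma_0\lesssim\varrho$. For $s\in\{z,z-1,z-2\}$, Theorem \ref{thm:expansion} gives
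\[
\frac{\mathcal E(\Sigma_h)}{\varphi(s)}=
\begin{cases}
\dfrac\kappa6(s^2-1)+\dfrac{s(z-s)}{\sigma_0}+o(\varrho)&\text{for the LRTs},\\[2ex]
\dfrac{2r}3(s^2-1)+(z-s)\Big(\dfrac1N+2rs\Big)+o(r)&\text{for John and LNW}.
\end{cases}
\]
The main terms are quadratic polynomials in $s$. The first has constant coefficient $-\kappa/6$, and the second has leading coefficient $-4r/3$. Every coefficient of a quadratic is at most $C_\alpha$ times its largest absolute value at $z$, $z-1$ and $z-2$. So for large $N\wedge p$, we have $\sup_\Sigma|\mathcal E|\gtrsim\varrho$ for the LRTs and $\sup_\Sigma|\mathcal E|\gtrsim r$ for the other two tests.

For the LNW test, take also $\Sigma=(1+h)I$ with $h>0$. Choose $h$ so that $\tau\in\{1,2\}$ and $|1+2s|\ge1$; one of the two values of $\tau$ has this property. Then $\bar\Delta=h\asymp N^{-1/2}$, and \eqref{eq:corrected} gives $N^{-1/2}\lesssim|\mathcal E(\Sigma)|+r$. Since $r\lesssim\sup_\Sigma|\mathcal E|$, we obtain $\sup_\Sigma|\mathcal E|\gtrsim N^{-1/2}+p^{-1}$. This completes the proof of Theorem \ref{thm:rates}. \qed

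\appendix
\section{Standard Gaussian facts}\label{app}

All random variables here are functions of a standard Gaussian vector.

\smallskip\noindent\textbf{(A1)} \emph{Poincar\'e and logarithmic Sobolev inequalities} \cite{Gro75}. For $F\in W^{1,2}$, we have $\var F\le\E\|\nabla F\|^2$ and
\[
\E F^2\log F^2-\E F^2\log\E F^2\le2\E\|\nabla F\|^2 .
\]

\noindent\textbf{(A2)} \emph{Polynomials} \cite[Chapter 5]{Jan97}. On polynomials of degree at most $k$, the $L^q$ norms with $1\le q<\infty$ are equivalent, with constants depending only on $k$ and the exponents. By the chaos expansion, such polynomials also satisfy $\E\|\nabla F\|^2\le k\var F$.

\smallskip\noindent\textbf{(A3)} \emph{Covariance identity and second-order Poincar\'e inequality} \cite{Cha09,NPR09,NP12}. Let $(P_u)$ be the Ornstein--Uhlenbeck semigroup. The operator $\mathsf K\equiv\int_0^\infty e^{-u}P_u\,du$ is a contraction on vector-valued $L^q$. Put $\Gamma(F,F')\equiv\langle\nabla F,\mathsf K\nabla F'\rangle$. For centered $F\in W^{1,2}$ and Lipschitz, piecewise $C^1$ functions $f$,
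\[
\E[Ff(F)]=\E[f'(F)\Gamma(F,F)].
\]
The value of $f'$ at a corner $s$ is immaterial, since $\nabla F=0$ almost everywhere on $\{F=s\}$. If $F$ is a polynomial, the identity also holds for polynomial $f$. If $F\in W^{2,4}$, then
\[
\|\Gamma(F,F)-\var F\|_2\lesssim G(F)H(F).
\]

\noindent\textbf{(A4)} \emph{Stein's equation} \cite[Lemmas 2.2 and 2.3]{CGS11}. The function $f_s(y)\equiv\Phi(y\wedge s)\bPhi(y\vee s)/\varphi(y)$ satisfies
\[
f_s'(y)-yf_s(y)=\mathbf 1_{y\le s}-\Phi(s),\qquad|f_s'|\le1,
\]
with the left derivative taken at $y=s$.

\smallskip\noindent\textbf{(A5)} \emph{Diagram formula} \cite[Chapter 7]{PT11}. Represent $k$ Wick polynomials by $k$ vertices, with one leg for each index of the kernel. Consider the perfect matchings of the legs that have no edge from a vertex to itself and that give a connected graph. The joint cumulant is the sum, over these matchings, of the corresponding contractions of the kernels.

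\end{document}
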